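\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title{Symbolic powers of unicyclic graphs, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the edge ideal of a graph whose only cycle is odd. Gu, H\`a,
O'Rourke and Skelton expressed $I^{(s)}$ through the ordinary powers of $I$ and
the product of the vertices of the cycle. We give a short proof of their theorem
which uses nothing beyond the description of $I^{(s)}$ by vertex covers. We also
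include short proofs of their lower bound on $\reg I^{(s)}$ for arbitrary graphs
and of the equality $\reg I^{(s)} = \reg I^s$ for odd cycles.
\end{abstract}

\maketitle

\section{Introduction} \label{sec.intro}

This paper is about factoring the monomials in a symbolic power of an edge
ideal. If $I = I(G)$ is the edge ideal of a simple graph $G$, then its $s$-th
symbolic power is
$$I^{(s)} = \bigcap_{\pp \in \Ass(R/I)} \pp^s,$$
where $R$ is the polynomial ring on the vertices of $G$. We consider two
questions:
\begin{enumerate}
\item how is $I^{(s)}$ built from the ordinary powers of $I$; and
\item how do the regularities of $I^{(s)}$ and $I^s$ compare?
\end{enumerate}
Janssen, Kamp and Vander Woude \cite{JKV} studied the first question for odd
cycles. Gu, H\`a, O'Rourke and Skelton \cite[Theorem 3.4]{GHOS} answered it for
all graphs whose only cycle is odd, and read off the Waldschmidt constant and the
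resurgence from the answer. Our main purpose is to give a simple proof of their
theorem.

\medskip
\noindent{\bf Theorem \ref{thm.decomposition}.}
Suppose that $C = (x_1, \dots, x_{2n+1})$ is the only cycle of $G$, and put
$I = I(G)$ and $w = x_1 \cdots x_{2n+1}$. If $s = k(n+1)+r$ with $k \ge 0$ and
$0 \le r \le n$, then
$$I^{(s)} = \sum_{t=0}^k I^{s-t(n+1)} w^t.$$
\medskip

The proof in \cite{GHOS} rests on the description of the symbolic Rees algebra
by parallelizations \cite{MRV}, the implosiveness of cycles and of clique-sums of
implosive graphs \cite{FGR}, and the theory of indecomposable graphs \cite{HP}.
It also computes $I^{(n+1)}$ by a separate induction. Jayanthan and Kumar
\cite[Lemma 3.1]{JK} shortened and extended that proof, using the same three
sources. The theorem can also be read as saying that $G$ is strongly $t$-perfect,
and in this form it is a special case of older results in combinatorial
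optimization (see \cite{BU, Sch}).

Our proof uses none of these results. Given a monomial $u \in I^{(s)}$, we look
for an edge $xy$ with $u/xy \in I^{(s-1)}$. Lemma \ref{lem.edge} shows that an
edge $xy$ dividing $u$ will do if the exponent of $y$ exceeds the total exponent
of its other neighbors. If there is no such edge, then the edges dividing $u$
form a graph without leaves, which must be $C$. Moreover, the exponents never
decrease as we go around $C$, so they are all equal, and the theorem follows.
Disconnected graphs and the exponent $n+1$ need no separate treatment.

The idea behind Lemma \ref{lem.edge}, trading a vertex of a cover for its
neighbors, is a familiar one. It underlies reduction rules for weighted
independent sets \cite{LSSWZ}, and Muta and Terai \cite[Section 3]{MT} use a
closely related exchange to compare the depths of consecutive symbolic powers.
When $y$ is a leaf of $G$, the lemma follows from an identity of Seyed Fakhari
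\cite[Lemma 3.3]{SF}. Removing an edge that lowers the optimum by exactly one is
also a standard step in proofs of min-max relations. Our contribution is the
observation that this one exchange yields the whole decomposition.

The other two principal results of \cite{GHOS}, Theorems 4.6 and 5.3 there,
concern the second question. We prove them as well.

\medskip
\noindent{\bf Theorem \ref{thm.bound}.}
If $G$ has at least one edge and $\nu(G)$ is its induced matching number, then
$\reg I(G)^{(s)} \ge 2s + \nu(G) - 1$ for all $s \ge 1$.

\medskip
\noindent{\bf Theorem \ref{thm.reg}.}
If $G$ is an odd cycle, or more generally a unicyclic graph whose cycle is odd
and dominating, then $\reg I(G)^{(s)} = \reg I(G)^s$ for all $s \ge 1$.
\medskip

For Theorem \ref{thm.bound} we use upper-Koszul complexes, as do
\cite{BHT, GHOS}, but we need only one multidegree. For Theorem \ref{thm.reg} we
follow the truncation argument of \cite[Lemma 3.4]{SF} and
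\cite[Theorem 3.5]{JK}, and we claim no new idea there. The equality of
regularities was conjectured by Minh for all graphs. It was proved for unicyclic
graphs in \cite{SF}, and the recent preprints \cite{CRS, CH} prove it in general
by much longer arguments.

Section \ref{sec.prel} fixes notation. The decomposition is proved in Section
\ref{sec.sym}, the lower bound in Section \ref{sec.bound}, and the equality of
regularities in Section \ref{sec.reg}.

\section{Preliminaries} \label{sec.prel}

This section records our conventions and the textbook facts that we need.

\medskip
\noindent{\bf Graph Theory.} All graphs are finite and simple, and they need not
be connected. We write $N(y)$ for the set of neighbors of a vertex $y$.

\begin{definition} Let $G$ be a graph.
\begin{enumerate}
\item A \emph{vertex cover} of $G$ is a set of vertices meeting every edge.
\item An \emph{induced matching} is a set of disjoint edges whose endpoints span
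no other edge. The largest size of an induced matching is denoted by $\nu(G)$.
\item The graph $G$ is \emph{unicyclic} if it has exactly one cycle. This cycle
is \emph{dominating} if every vertex of $G$ has a neighbor on it.
\end{enumerate}
\end{definition}

\noindent{\bf Monomials and Vertex Covers.} Let $\KK$ be any field, let $R$ be
the polynomial ring over $\KK$ whose variables are the vertices of $G$, and let
$\mm$ be the ideal generated by the variables. We identify the edge $\{x,y\}$
with the monomial $xy$. The edges generate the \emph{edge ideal} $I = I(G)$, and
we set $I^0 = I^{(0)} = R$.

For a monomial $u$, let $\deg_z u$ be the exponent of the vertex $z$ in $u$. For
a set $D$ of vertices, put $\deg_D u = \sum_{z \in D} \deg_z u$. The associated
primes of $R/I$ are generated by the minimal vertex covers of $G$, and every
vertex cover contains a minimal one. Hence $I^{(s)}$ is a monomial ideal, and
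\begin{equation} \label{eq.cover}
u \in I^{(s)} \iff \deg_D u \ge s \ \text{ for every vertex cover } D
\text{ of } G.
\end{equation}
This is the only fact about symbolic powers that we shall use.

\medskip
\noindent{\bf Regularity.} The following is needed only in Sections
\ref{sec.bound} and \ref{sec.reg}. For a finitely generated graded $R$-module
$M$, let $\reg M = \max\{j-i \mid \beta_{i,j}(M) \ne 0\}$, with
$\reg 0 = -\infty$. If $M \neq 0$ has finite length, then $\reg M$ is the largest
degree in which $M$ is nonzero \cite[Corollary 4.4]{E2}. An exact sequence
$0 \to A \to B \to Q \to 0$ of finitely generated graded modules gives
\begin{equation} \label{eq.ses}
\reg B \le \max\{\reg A, \reg Q\}, \qquad
\reg A \le \max\{\reg B, \reg Q + 1\}
\end{equation}
by \cite[Corollary 20.19]{E1}.

For a monomial ideal $L$ and a monomial $u$, the \emph{upper-Koszul complex}
$K^u(L)$ consists of the sets $W$ of variables dividing $u$ such that
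$u/\prod_{z \in W} z \in L$. By \cite[Theorem 1.34]{MS}, the Betti numbers of $L$
in the multidegree of $u$ are
\begin{equation} \label{eq.betti}
\beta_{i,u}(L) = \dim_\KK \widetilde{H}_{i-1}(K^u(L); \KK).
\end{equation}

\section{Decomposing symbolic powers of unicyclic graphs} \label{sec.sym}

In this section we prove the main theorem. We begin with a criterion, valid in
every graph, for splitting an edge off a monomial.

\begin{lemma} \label{lem.edge}
Let $G$ be a graph, let $I = I(G)$, and let $u \in I^{(s)}$ be a monomial, where
$s \ge 1$. If $xy$ is an edge dividing $u$ and
$$\deg_y u > \deg_{N(y) \setminus \{x\}} u,$$
then $u/xy \in I^{(s-1)}$.
\end{lemma}

\begin{proof}
Let $D$ be a vertex cover. If $D$ contains only one of $x$ and $y$, then
$\deg_D (u/xy) = \deg_D u - 1 \ge s-1$. If it contains both, consider the vertex
cover $D' = (D \setminus \{y\}) \cup N(y)$. Since $x$ already lies in $D$,
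$$s \le \deg_{D'} u \le \deg_D u - \deg_y u + \deg_{N(y) \setminus \{x\}} u
< \deg_D u.$$
Thus $\deg_D (u/xy) = \deg_D u - 2 \ge s-1$. Now apply \eqref{eq.cover}.
\end{proof}

\begin{theorem} \label{thm.decomposition}
Suppose that $C = (x_1, \dots, x_{2n+1})$ is the only cycle of $G$, and put
$I = I(G)$ and $w = x_1 \cdots x_{2n+1}$. If $s = k(n+1)+r$ with $k \ge 0$ and
$0 \le r \le n$, then
$$I^{(s)} = \sum_{t=0}^k I^{s-t(n+1)} w^t.$$
\end{theorem}

\begin{proof}
Call the right-hand side $J_s$. A vertex cover contains at least one end of each
edge and at least $n+1$ vertices of $C$, so $J_s \subseteq I^{(s)}$ by
\eqref{eq.cover}.

We prove the other inclusion by induction on $s$, the case $s = 0$ being trivial.
Let $s \ge 1$ and let $u \in I^{(s)}$ be a monomial. If Lemma \ref{lem.edge}
applies to some edge, then
$u \in I \cdot I^{(s-1)} = I \cdot J_{s-1} \subseteq J_s$. We may therefore
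assume that
\begin{equation} \label{eq.stuck}
\deg_y u \le \deg_{N(y) \setminus \{x\}} u \quad
\text{for all adjacent vertices $x, y$ dividing $u$.}
\end{equation}

Let $H$ be the graph formed by the edges dividing $u$ and their endpoints. It is
nonempty because $u \in I$. By \eqref{eq.stuck}, every vertex of $H$ has at least
two neighbors in $H$. Each component of $H$ then contains a cycle, so $H$ is
connected and unicyclic, and has as many edges as vertices. Hence all its
vertices have degree exactly two, and $H = C$.

Thus $x_{i-1}$ and $x_{i+1}$ are the only neighbors of $x_i$ that divide $u$,
where indices are taken modulo $2n+1$. For $x = x_{i-1}$ and $y = x_i$, condition
\eqref{eq.stuck} now reads $\deg_{x_i} u \le \deg_{x_{i+1}} u$. Going once around
the cycle, we see that all the $x_i$ have the same exponent $c$ in $u$. In
particular, $w^c$ divides $u$.

Since $H = C$, the $n+1$ vertices $x_1, x_3, \dots, x_{2n+1}$ and the vertices
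not dividing $u$ together form a vertex cover of $G$. So $c(n+1) \ge s$ by
\eqref{eq.cover}. If $r = 0$, then $c \ge k$ and $u \in (w^k) \subseteq J_s$. If
$r > 0$, then $c \ge k+1$. As $w \in I^n \subseteq I^r$, we get
$u \in I^r w^k \subseteq J_s$.
\end{proof}

\begin{example}
Let $G$ be the cycle $(x_1, \dots, x_5)$ and let
$u = x_1^2x_2^2x_3x_4x_5 \in I^{(4)}$. Lemma \ref{lem.edge} applies with
$(x,y) = (x_1,x_2)$ and leaves $w \in I^{(3)}$. For $(x,y) = (x_3,x_4)$ the two
sides of its hypothesis are equal, and the cover $\{x_1,x_3,x_4\}$ shows that
$u/x_3x_4 \notin I^{(3)}$. So the choice of the edge matters, and the inequality
in the lemma has to be strict.
\end{example}

\section{A lower bound on the regularity for all graphs} \label{sec.bound}

In this section we bound $\reg I^{(s)}$ from below by exhibiting one nonzero
Betti number.

\begin{theorem} \label{thm.bound}
If $G$ has at least one edge and $I = I(G)$, then
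$\reg I^{(s)} \ge 2s + \nu(G) - 1$ for all $s \ge 1$.
\end{theorem}

\begin{proof}
Let $y_1z_1, \dots, y_\nu z_\nu$ be an induced matching with $\nu = \nu(G)$. Let
$L$ be the ideal generated by these edges, let $p$ be their product, and put
$u = (y_1z_1)^{s-1}p$.

Take a set $W \subseteq \{y_1, z_1, \dots, y_\nu, z_\nu\}$ meeting exactly $j$
edges of the matching, and put $v = u/\prod_{z \in W} z$. Every vertex cover
contains one end of each $y_iz_i$. Since the matching is induced, any choice of
such ends, together with all vertices outside the matching, is a vertex cover.
Hence the least value of $\deg_D v$ over all vertex covers $D$ is
$$\sum_{i=1}^\nu \min\{\deg_{y_i} v, \deg_{z_i} v\} = s + \nu - 1 - j.$$
By \eqref{eq.cover}, $W \in K^u(I^{(s)})$ if and only if $j < \nu$. This is also
the condition for $W \in K^p(L)$, so the two complexes coincide.

The generators of $L$ form a regular sequence, and their Koszul resolution gives
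$\beta_{\nu-1,p}(L) = 1$. By \eqref{eq.betti}, $\beta_{\nu-1,u}(I^{(s)}) = 1$.
Therefore $\reg I^{(s)} \ge \deg u - (\nu-1) = 2s + \nu - 1$.
\end{proof}

\section{Regularity for dominating odd cycles} \label{sec.reg}

In this section $G$ is a unicyclic graph whose cycle
$C = (x_1, \dots, x_{2n+1})$ is dominating; for instance, $G = C$. We keep the
notation $I$ and $w$ of Theorem \ref{thm.decomposition}. The next lemma is known
from \cite[Theorem 4.4]{JKV} and \cite[Section 5]{GHOS}, and we recall its proof.

\begin{lemma} \label{lem.truncation}
For all $s \ge 1$, the ideals $I^{(s)}$ and $I^s$ agree in degrees at least $2s$.
\end{lemma}

\begin{proof}
Any vertex $z$ has a neighbor $x_i$, and $w/x_i$ is a product of $n$ edges. So
$zw = (zx_i)(w/x_i) \in I^{n+1}$, that is, $\mm w \subseteq I^{n+1}$. The summand
$I^{s-t(n+1)}w^t$ in Theorem \ref{thm.decomposition} is generated in degree
$2s-t$. Its monomials of degree at least $2s$ thus lie in
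$I^{s-t(n+1)}(\mm w)^t \subseteq I^s$.
\end{proof}

\begin{theorem} \label{thm.reg}
If $G$ is a unicyclic graph whose cycle is odd and dominating, and $I = I(G)$,
then $\reg I^{(s)} = \reg I^s$ for all $s \ge 1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.truncation}, the module $Q = I^{(s)}/I^s$ has finite length and
$\reg Q \le 2s-1$. On the other hand, $\reg I^s \ge 2s$ because $I^s$ is
generated in degree $2s$, and $\reg I^{(s)} \ge 2s$ by Theorem \ref{thm.bound}.
Applied to $0 \to I^s \to I^{(s)} \to Q \to 0$, the two inequalities in
\eqref{eq.ses} therefore give $\reg I^{(s)} \le \reg I^s$ and
$\reg I^s \le \reg I^{(s)}$.
\end{proof}

The value of $\reg I^s$ played no role in this proof. Inserting it gives the
explicit formula of \cite{GHOS}.

\begin{corollary}
If $I$ is the edge ideal of a cycle of length $2n+1$ and $s \ge 2$, then
$$\reg I^{(s)} = 2s + \Big\lfloor \frac{2n+1}{3} \Big\rfloor - 1.$$
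\end{corollary}

\begin{proof}
By \cite[Theorem 5.2]{BHT}, the right-hand side equals $\reg I^s$ for $s \ge 2$.
Now use Theorem \ref{thm.reg}.
\end{proof}

\end{document}
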